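\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}
\newcommand{\tb}[2]{\binom{#1}{#2}_{\!t}}

\begin{document}

\title{Dimers, vertex operators and the Baxter Q-matrix\\ of the q-bosons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the results of Duval and Pasquier on the q-boson transfer matrix and its Baxter Q-matrix. A monomer-dimer expansion yields the equivalence with the Toda chain, the commutation relations and Baxter's equation. On the semi infinite chain, the $t$-binomial theorem identifies the Q-matrix with a half vertex operator, and Baxter's equation identifies the transfer matrix with its $\omega$-dual. We use no R-matrix. Both Pieri rules and the orthogonality of the Hall-Littlewood functions are obtained along the way.
\end{abstract}

\section{Introduction}

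The q-boson chain carries two discrete dynamics. Under the transfer matrix, at most one particle crosses each bond. Under the Baxter Q-matrix, each particle crosses at most one bond. The main result of Duval and Pasquier \cite{DP} describes these two dynamics, and we divide it into three assertions.
\begin{itemize}
\item[(A)] The q-boson transfer matrix, closed or open, is that of a discretized relativistic Toda chain. This is (\ref{A}).
\item[(B)] On the closed chain, the transfer matrix and the Q-matrix belong to one commuting family and obey Baxter's equation. This is (\ref{TQ}) and (\ref{comm}).
\item[(C)] On the semi infinite chain, written in the Hall-Littlewood basis, they are two half vertex operators related by $\omega$-duality. This is (\ref{C}).
\end{itemize}
We prove all three, for every length, twist and particle number. The closing remark of \cite{DP} on the Gaudin determinant is a separate observation, stated there without proof, and we do not treat it (see \cite{Pe}).

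The argument of \cite{DP} uses the six vertex Yang-Baxter equation, Baxter's triangularization of the Lax matrix \cite{Ba,PG}, and a second Yang-Baxter equation with an infinite dimensional auxiliary space. The commutation of two Q-matrices is asserted there but not proved. Korff \cite{K1,K2} treats the closed chain with Yang-Baxter equations and functional relations. Later work on the q-Toda Q-operator uses intertwiners or quantum dilogarithm identities \cite{BKP,JKL}. The transfer matrix half of (C) is due to Tsilevich \cite{Ts}. Like \cite{DP}, she takes the horizontal Pieri rule as known. That rule has substantial proofs of its own \cite[III.5]{M}, \cite{Ta}.

Our proof rests on two observations. The first is that the transfer matrix is a sum over packings of monomers and dimers. Then (A) is read off the Toda Lax matrix, commutativity is an exchange of paths, and Baxter's equation is inclusion-exclusion. The second is that the vertex operator attached to the Q-matrix acts on the Hall-Littlewood creation operators by the substitution $b_k\to b_k+zb_{k+1}$. Expanding by the $t$-binomial theorem produces words which are already ordered, so nothing has to be straightened.

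Several of these ideas are borrowed. The dimer description of the relativistic Toda chain is well known. The exchange of paths is the argument of Goncharov and Kenyon \cite{GK}, in the hard particle form found in \cite{Vi,MEWC}. The use of Baxter's equation to express the Q-matrix through the Hamiltonians follows Korff \cite{K1}. The operators $b_k$ are Jing's \cite{J}, and the lowering half of section \ref{vertex} is an operator form of Lascoux's computation of $Q'_\lambda(X-1)$ \cite{L}. Our contribution is the inclusion-exclusion, which takes the place of the triangularization, and an arrangement in which these elementary steps prove everything. Apart from a defining formula for the Hall-Littlewood functions, we quote nothing from their theory.

\section{The q-bosons}\label{bosons}

Let $0<t<1$ and $(t)_m=(1-t)\cdots(1-t^m)$. We set $\tb{m}{a}=(t)_m/((t)_a(t)_{m-a})$ for $0\le a\le m$, and $\tb{m}{a}=0$ for all other integers $a$.

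The state with $m_k$ bosons on site $k$ is the monomial $S^m=\prod_kS_k^{m_k}$. These states are orthogonal, with squared norms $\prod_k(t)_{m_k}$. The operator $\tau_k$ multiplies $S^m$ by $t^{m_k}$, and the adjoint of multiplication by $S_k$ is $\bar S_k=S_k^{-1}(1-\tau_k)$. We set
\begin{equation}
L_k(z)=\begin{pmatrix}1&z\bar S_k\\ S_k&z\end{pmatrix},\qquad X_k=S_k/S_{k-1}.
\end{equation}
The $X_k$ commute, and $X_k$ moves one boson from $k-1$ to $k$. Individual terms of our sums may involve negative powers of the $S_k$, so we let all operators act on Laurent monomials. We write $X^a=\prod_kX_k^{a_k}$ and $|a|=\sum_ka_k$.

\subsection{The closed chain}

Put $n$ bosons on a ring of $N\ge1$ sites, with $S_{k+N}=xS_k$ and $x\neq0$. Thus $X_1\cdots X_N=x$. The transfer matrix is $\Lambda(z)={\rm tr}\,L_0\cdots L_{N-1}\,{\rm diag}(1,x)$.

In a term of this trace, let $I\subset\mathbb Z/N$ be the set of $k$ such that the matrix index between $L_{k-1}$ and $L_k$ equals $2$. Each element of $I$ contributes a factor $z$. Site $k$ contributes $S_k$ if $k\in I$ and $k+1\notin I$, and contributes $\bar S_k$ if $k\notin I$ and $k+1\in I$. Hence
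\begin{equation}\label{Lam}
\Lambda(z)=\sum_I z^{|I|}\prod_{k\in I}X_k\prod_{k\in I,\ k-1\notin I}(1-\tau_{k-1}).
\end{equation}
The Q-matrix lets $a_k$ of the bosons on site $k-1$ step to site $k$:
\begin{equation}\label{q}
q(z)S^m=\sum_a(-z)^{|a|}\prod_k\tb{m_{k-1}}{a_k}\,X^aS^m .
\end{equation}
It has degree $n$, and its top coefficient is $(-1)^n$ times the translation by one site. The formulas for $q$ in \cite{DP} do not all label the spins in the same way. Ours is the matrix formed from their null vectors, and it reproduces their example $N=n=2$.

Assertion (B) reads
\begin{gather}
\Lambda(z)q(z)=q(tz)+xz^Nt^n\,q(z/t),\label{TQ}\\
[\Lambda(u),\Lambda(v)]=[\Lambda(u),q(v)]=[q(u),q(v)]=0.\label{comm}
\end{gather}

\subsection{Finite and semi infinite open chains}

On an open chain the sites are $k\ge1$, and site $0$ is a reservoir:
\[
S_0=1,\qquad m_0=\infty,\qquad \tau_0=0,\qquad \tb{\infty}{a}=\frac1{(t)_a}\quad(a\ge0).
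\]
We write $|\lambda\rangle=S^m$, where the partition $\lambda$ has $m_k$ parts equal to $k$. The transfer matrix $A_N(z)$ of the chain of length $N$ is the first entry of $(1,z)L_1\cdots L_N$. It is given by (\ref{Lam}) with $I\subset\{1,\dots,N\}$.

On the semi infinite chain we define $\Gamma_{L,-}(z)$ by (\ref{Lam}), with $I$ any finite set of positive integers. We define $\Gamma_{R,-}(z)$ to be $q(-z)$, with $a=(a_1,a_2,\dots)$ of finite support. Both are formal power series in $z$, and the coefficient of $z^r$ raises $|\lambda|$ by $r$. Their adjoints, with $z$ replaced by $1/z$, are $\Gamma_{L,+}(z)$ and $\Gamma_{R,+}(z)$.

The coefficient of $z^{|\lambda|-|\mu|}|\lambda\rangle$ in $\Gamma_{L,-}(z)|\mu\rangle$ and in $\Gamma_{R,-}(z)|\mu\rangle$ is respectively
\begin{equation}\label{coef}
\psi_{\lambda/\mu}=\prod_{m_k(\lambda)=m_k(\mu)-1}(1-t^{m_k(\mu)}),\qquad
\phi'_{\lambda/\mu}=\prod_{k\ge1}\frac{(t)_{m_k(\mu)}}{(t)_{\lambda'_k-\mu'_k}(t)_{\mu'_k-\lambda'_{k+1}}}.
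\end{equation}
In the first case $\lambda-\mu$ is a horizontal strip whose set of columns is $I$. In the second it is a vertical strip and $a_k=\lambda'_k-\mu'_k$. Taking the adjoint multiplies $\phi'_{\lambda/\mu}$ by $\langle\lambda|\lambda\rangle/\langle\mu|\mu\rangle$, which replaces $m_k(\mu)$ by $m_k(\lambda)$. Therefore
\begin{equation}\label{Rplus}
\Gamma_{R,+}(z)S^m=\sum_az^{-|a|}\prod_{k\ge1}\tb{m_k}{a_k}\,X^{-a}S^m .
\end{equation}
These are the four matrices $\Gamma$ of \cite{DP}.

\section{The half vertex operators}\label{vertex}

Let ${\rm Sym}=\mathbb R[p_1,p_2,\dots]$ be the ring of symmetric functions of an alphabet $Y$. It carries the scalar product for which $\langle1|1\rangle=1$ and $p_r$ is adjoint to $\frac r{1-t^r}\frac{\partial}{\partial p_r}$. Put $\gamma^L_r=1-t^r$ and $\gamma^R_r=(-1)^{r-1}$. For $\sigma=L,R$ the half vertex operators are
\begin{equation}
V_{\sigma,-}(z)=\exp\sum_{r\ge1}\frac{\gamma^\sigma_rz^r}{r}\,p_r,\qquad
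V_{\sigma,+}(z)=\exp\sum_{r\ge1}\frac{\gamma^\sigma_rz^{-r}}{1-t^r}\,\frac{\partial}{\partial p_r}.
\end{equation}
The second is the adjoint of the first, with $z$ replaced by $1/z$. The operators $V_{L,-}(z)$ and $V_{R,-}(z)$ multiply by
\[
\Omega_t(zY)=\prod_{y\in Y}\frac{1-tzy}{1-zy}=\sum_rg_rz^r,\qquad
\tilde\Omega(zY)=\prod_{y\in Y}(1+zy)=\sum_re_rz^r .
\]
The duality $\omega:p_r\mapsto(\gamma^R_r/\gamma^L_r)\,p_r$ sends $\Omega_t$ to $\tilde\Omega$, so $V_{R,-}=\omega V_{L,-}\omega^{-1}$. Since $V_{\sigma,+}$ translates the $p_r$,
\begin{equation}\label{exch}
V_{\sigma,+}(u)V_{\sigma',-}(v)=
\exp\Big(\sum_{r\ge1}\frac{\gamma^\sigma_r\gamma^{\sigma'}_r}{1-t^r}\frac{(v/u)^r}{r}\Big)\,
V_{\sigma',-}(v)V_{\sigma,+}(u).
\end{equation}
The scalar factor is $\frac{1-tv/u}{1-v/u}$ for $LL$, $1+v/u$ for $LR$ and $RL$, and $\prod_{j\ge0}(1-t^jv/u)^{-1}$ for $RR$.

The Hall-Littlewood functions are defined by
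\begin{equation}\label{HL}
Q_\lambda=b_{\lambda_1}b_{\lambda_2}\cdots b_{\lambda_\ell}\,1,\qquad
b(w)=\sum_{k\in\mathbb Z}b_kw^k=V_{L,-}(w)V_{L,+}(w)^{-1}.
\end{equation}
By (\ref{exch}), $Q_\lambda$ is the coefficient of $w^\lambda$ in $\prod_i\Omega_t(w_iY)\prod_{i<j}\frac{1-w_j/w_i}{1-tw_j/w_i}$, which is the usual formula \cite[III (2.15)]{M}. It is homogeneous of degree $|\lambda|$.

Let $\Phi|\lambda\rangle=Q_\lambda$. Assertion (C) is that \emph{$\Phi$ is an isometry onto ${\rm Sym}$, and}
\begin{equation}\label{C}
\Phi\,\Gamma_{\sigma,\pm}(z)=V_{\sigma,\pm}(z)\,\Phi\qquad(\sigma=L,R).
\end{equation}
Here we prove everything except the case $\sigma=L$, which is left for section \ref{half}.

The first step is to record how the $b_k$ commute. By (\ref{exch}),
\[
(w-tv)\,b(w)b(v)=(w-v)\,V_{L,-}(w)V_{L,-}(v)V_{L,+}(w)^{-1}V_{L,+}(v)^{-1}.
\]
The right side is antisymmetric in $w,v$, so its coefficient of $(wv)^{k+1}$ vanishes:
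\begin{equation}\label{bb}
b_kb_{k+1}=t\,b_{k+1}b_k .
\end{equation}
Again by (\ref{exch}), $V_{R,\mp}(z)\,b(w)=\big(1+(z/w)^{\pm1}\big)\,b(w)\,V_{R,\mp}(z)$. In modes,
\begin{equation}\label{subst}
V_{R,\mp}(z)\,b_k=(b_k+z^{\pm1}b_{k\pm1})\,V_{R,\mp}(z).
\end{equation}

The second step concerns the vacuum. We have $V_{R,+}(z)1=1$ and $b_01=1$. Applying the relation for $V_{R,-}$ to $1$ gives $b(w)\tilde\Omega(zY)=(1+z/w)^{-1}\Omega_t(wY)\tilde\Omega(zY)$, as a power series in $z$. Its coefficient of $w$ yields
\[
z\,b_1\tilde\Omega(zY)=\big(1-\Omega_t(-zY)\big)\tilde\Omega(zY)=\tilde\Omega(zY)-\tilde\Omega(tzY).
\]
Thus $b_1e_{r-1}=(1-t^r)e_r$, and $V_{R,-}(z)1=\sum_rz^rb_1^r1/(t)_r$.

Now move $V_{R,\mp}$ through $Q_\lambda=\cdots b_2^{m_2}b_1^{m_1}1$, using (\ref{subst}):
\begin{align*}
V_{R,-}(z)Q_\lambda&=\cdots(b_2+zb_3)^{m_2}(b_1+zb_2)^{m_1}\sum_{r\ge0}\frac{z^rb_1^r}{(t)_r}\,1,\\
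V_{R,+}(z)Q_\lambda&=\cdots(b_2+z^{-1}b_1)^{m_2}(b_1+z^{-1}b_0)^{m_1}\,1 .
\end{align*}
The $t$-binomial theorem states that $(A+B)^m=\sum_j\tb mjA^jB^{m-j}$ when $BA=tAB$. By (\ref{bb}) it applies to every bracket, and it puts the larger index on the left. Every word in the two expansions therefore has weakly decreasing indices and is a Hall-Littlewood function. The exponent of $b_k$ is $m_k+a_k-a_{k+1}$ in the first line (with $a_1=r$) and $m_k-a_k+a_{k+1}$ in the second. The coefficients are those of (\ref{q}), taken at $-z$, and of (\ref{Rplus}). This proves (\ref{C}) for $\sigma=R$.

Finally, the image of $\Phi$ contains $1$ and is stable under multiplication by the $e_r$. So $\Phi$ is onto, and it is bijective by counting dimensions in each degree. Transport the q-boson scalar product to ${\rm Sym}$ by $\Phi$. For both scalar products, $\langle1|f\rangle$ is the constant term of $f$. By what we just proved, $e_r$ has the same adjoint for both. They therefore give the same value to $\langle e_{r_1}\cdots e_{r_j}|f\rangle$, and $\Phi$ is an isometry.

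\section{Equivalence with the Toda chain}\label{toda}

A \emph{piece} is either a monomer, which covers one site $k$ and has weight $X_k$, or a dimer, which covers two distinct sites $k-1,k$ and has weight $D_k=-X_k\tau_{k-1}$. The operator $\tau_{k-1}$ commutes with every $X_j$ except
\begin{equation}\label{weyl}
\tau_{k-1}X_{k-1}=t\,X_{k-1}\tau_{k-1},\qquad X_k\tau_{k-1}=t\,\tau_{k-1}X_k .
\end{equation}
Hence the weights of disjoint pieces commute. A \emph{packing} $C$ is a set of disjoint pieces, and its weight $w(C)$ is the product of their weights. Expanding the factors $1-\tau_{k-1}$ in (\ref{Lam}) gives
\begin{equation}\label{pack}
\Lambda(z)=\sum_Cz^{|C|}w(C),
\end{equation}
where $|C|$ is the number of pieces and $I$ is the set of their right ends. The same formula holds for $A_N$ and $\Gamma_{L,-}$, with $D_1=0$.

\subsection{The Toda variables}

Label the states by $|\lambda'\rangle=X^{\lambda'}S_0^n$, with $\lambda'\in\mathbb Z^N$. On the ring, this identifies the translation of all the $\lambda'_k$ by one unit with the scalar $x$. Then $X_k$ raises $\lambda'_k$ by one. With $x_k=t^{\lambda'_k}$ and $x_0=t^nx_N$, we have $\tau_{k-1}=x_{k-1}/x_k$. On the open chain, $\lambda'$ is the conjugate partition and $x_0=0$. The Lax matrix of the Toda chain is
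\[
L^{\rm Toda}_k=\begin{pmatrix}1+zX_k&x_k\\-zX_kx_k^{-1}&0\end{pmatrix},
\]
and assertion (A) reads
\begin{equation}\label{A}
\Lambda(z)={\rm tr}\,L_1^{\rm Toda}\cdots L_N^{\rm Toda}\,{\rm diag}(1,t^n),\qquad
A_N(z)=\big(L_1^{\rm Toda}\cdots L_N^{\rm Toda}\big)_{11}.
\end{equation}
To prove it, expand the right sides. A $(1,1)$ entry leaves its site empty or puts a monomer on it. The $(2,2)$ entry vanishes, so a $(1,2)$ entry at $k-1$ must be followed by the $(2,1)$ entry at $k$. Their product is $-zX_kx_{k-1}/x_k=zD_k$. For the dimer which closes the ring, the factor $t^n$ turns $x_N$ into $x_0$. We obtain (\ref{pack}).

\subsection{The transfer matrices commute}\label{swap}

The product $\Lambda(u)\Lambda(v)$ is the sum of $u^{|C|}v^{|C'|}w(C)w(C')$ over pairs of packings. Join a piece of $C$ to a piece of $C'$ when they overlap. Each piece has at most two neighbours, so the components of this graph are paths and even cycles, alternating between $C$ and $C'$.

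Exchange $C$ and $C'$ on each component with an odd number of pieces. This is an involution on pairs of packings. It exchanges $|C|$ and $|C'|$, because the other components have as many pieces in $C$ as in $C'$.

It also preserves $w(C)w(C')$. Distinct components commute, so we may consider one path $P_1,\dots,P_{2r+1}$. Each $P_{2j}$ meets two disjoint pieces, so it is a dimer $D_k$. One of its neighbours, $P$, meets it only at $k-1$, and the other, $P'$, only at $k$. By (\ref{weyl}), $D_kP=tPD_k$ and $P'D_k=tD_kP'$. Hence $D_k$ commutes with $PP'$, and $P_2P_4\cdots P_{2r}$ commutes with $P_1P_3\cdots P_{2r+1}$, as required. Therefore
\[
\Lambda(u)\Lambda(v)=\Lambda(v)\Lambda(u).
\]

\section{Baxter Q-matrix}

\subsection{The closed chain}\label{closed}

We prove (\ref{TQ}) on a state $S^m$. Insert (\ref{q}) and (\ref{pack}), and collect the terms according to the total number $c_k$ of steps from $k-1$ to $k$:
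\[
\Lambda(z)q(z)S^m=\sum_c(-z)^{|c|}\,W(c)\,X^cS^m .
\]
Here $a_k=c_k-1$ if $k$ is the right end of a piece, and $a_k=c_k$ otherwise. Put
\[
E_k=\tb{m_{k-1}}{c_k},\qquad F_k=\tb{m_{k-1}}{c_k-1},\qquad
\alpha_k=t^{c_k}E_k,\qquad\beta_k=-t^{m_{k-1}-c_k+1}F_k .
\]
From the definition of the binomials, $(1-t^{c_k})E_k=(1-t^{m_{k-1}-c_k+1})F_k$. In other words,
\begin{equation}\label{pascal}
E_k-F_k=\alpha_k+\beta_k .
\end{equation}

The number $W(c)$ is a sum over packings. An empty site $k$ contributes $E_k$ and a monomer contributes $-F_k$. A dimer on $k-1,k$ contributes
\[
E_{k-1}F_k\,t^{m_{k-1}+c_{k-1}-c_k+1}=-\alpha_{k-1}\beta_k,
\]
the power of $t$ being the eigenvalue of $\tau_{k-1}$ on $X^aS^m$. We sum over the monomers with (\ref{pascal}), and are left with a sum over sets $\mathcal D$ of disjoint dimers:
\begin{equation}\label{IE}
W(c)=\sum_{\mathcal D}\ \prod_{(k-1,k)\in\mathcal D}(-\alpha_{k-1}\beta_k)\prod_{k\ {\rm uncovered}}(\alpha_k+\beta_k).
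\end{equation}

Expand (\ref{IE}) into words having one letter, $\alpha$ or $\beta$, on each site. The occurrences of the pattern $\alpha\beta$ in a word are disjoint, and $\mathcal D$ can be any subset of them. A word with $j\ge1$ occurrences thus has coefficient $(1-1)^j=0$. On a ring only the two constant words avoid $\alpha\beta$, so
\[
W(c)=\prod_k\alpha_k+\prod_k\beta_k .
\]
The first product gives $q(tz)S^m$. In the second, put $c_k=a_k+1$. Then $\prod_k\beta_k=(-1)^Nt^{n-|a|}\prod_k\tb{m_{k-1}}{a_k}$ and $X^c=xX^a$, which gives $xz^Nt^nq(z/t)S^m$. This proves (\ref{TQ}).

Now write $\Lambda(z)=\sum_jH_jz^j$ and $q(z)=\sum_rq_rz^r$, with $H_0=q_0=1$ and $q_r=0$ for $r<0$. The coefficient of $z^r$ in (\ref{TQ}) is
\[
(t^r-1)\,q_r=\sum_{j\ge1}H_jq_{r-j}-x\,t^{n+N-r}q_{r-N}.
\]
By induction, each $q_r$ is a polynomial in the $H_j$. These commute by section \ref{swap}, so (\ref{comm}) follows and (B) is proved.

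A joint eigenvalue of $q(z)$ has the form $\prod_{l=1}^n(1-zu_l)$ with all $u_l\ne0$, since its top coefficient is invertible. Setting $z=1/u_k$ in (\ref{TQ}) gives the Bethe equations
\[
x\prod_{l\ne k}(tu_k-u_l)=u_k^N\prod_{l\ne k}(u_k-tu_l).
\]

\subsection{The semi infinite chain and the Pieri rules}\label{half}

Formula (\ref{IE}) holds as well on the semi infinite chain. Beyond the support of $c$ we have $\alpha_k=1$ and $\beta_k=0$, so the sum is finite. At the first site, (\ref{pascal}) holds with $\beta_1=0$, because $t^{m_0}=0$. Every word then begins with $\alpha$, and the only such word avoiding $\alpha\beta$ is constant. Thus $W(c)=\prod_k\alpha_k$, that is,
\begin{equation}\label{TQopen}
\Gamma_{L,-}(z)\,\Gamma_{R,-}(-z)=\Gamma_{R,-}(-tz).
\end{equation}
By section \ref{vertex}, $\Phi$ turns $\Gamma_{R,-}(z)$ into multiplication by $\tilde\Omega(zY)$. It therefore turns $\Gamma_{L,-}(z)$ into multiplication by
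\[
\tilde\Omega(-tzY)/\tilde\Omega(-zY)=\Omega_t(zY).
\]
Since $\Phi$ is an isometry, taking adjoints identifies $\Gamma_{L,+}$ with $V_{L,+}$. This completes the proof of (C).

We end by reading off the other forms in which \cite{DP} state this result. The four matrices $\Gamma$ obey the exchange relations (\ref{exch}), and matrices with the same sign commute. The matrix elements (\ref{coef}) give the two Pieri rules
\[
g_rQ_\mu=\sum_\lambda\psi_{\lambda/\mu}Q_\lambda,\qquad
e_rQ_\mu=\sum_\lambda\phi'_{\lambda/\mu}Q_\lambda,
\]
summed over horizontal and vertical $r$-strips respectively.

For $U=\{u_1,\dots,u_N\}$, set $|\sigma,U\rangle=\prod_i\Gamma_{\sigma,-}(u_i)|\emptyset\rangle$, and let $P_\lambda=Q_\lambda/\langle\lambda|\lambda\rangle$. The adjoint of $\prod_iV_{L,-}(u_i)$ adds $U$ to the alphabet, so the component of $|L,U\rangle$ on $|\lambda\rangle$ is $P_\lambda(U)$. The product $\prod_iV_{\sigma,-}(u_i)$ depends on $\sigma$ and $U$ only through the numbers $\gamma^\sigma_rp_r(U)$. Hence
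\[
|L,U\rangle=\sum_\lambda P_\lambda(U)\,|\lambda\rangle,\qquad
|R,U\rangle=\sum_\lambda(\omega P_\lambda)(U)\,|\lambda\rangle .
\]
By (\ref{exch}), both are eigenvectors of $\Gamma_{L,+}$ and $\Gamma_{R,+}$. In particular,
\[
\Gamma_{L,+}(z)|R,U\rangle=\prod_{i=1}^N(1+u_i/z)\,|R,U\rangle .
\]
The vector $|R,U\rangle$ occupies only the first $N$ sites, on which $\Gamma_{L,+}$ is the adjoint of $A_N$. By (\ref{A}), the $\omega$-duals of the Hall-Littlewood polynomials are thus wave functions of the open Toda chain, as found in \cite{GLO}.

\section{Conclusions}

The two terms of Baxter's equation are the two cyclic words which avoid $\alpha\beta$. Opening the chain removes one of them, and what remains is the identity $\Omega_t(zY)\tilde\Omega(-zY)=\tilde\Omega(-tzY)$ between the two $\omega$-dual generating functions. The horizontal Pieri rule is therefore a consequence of the vertical one, which is the $t$-binomial theorem. The closed chain identities (\ref{TQ}) and (\ref{comm}) are polynomial in $t$ and $x$, so they extend to all values of these parameters, including roots of unity.

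\end{document}
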